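\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{conclusion}[theorem]{Conclusion}

\newcommand{\forces}{\Vdash}
\newcommand{\bV}{\mathbf V}
\newcommand{\bW}{\mathbf W}
\newcommand{\con}{\mathfrak c}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\rest}{{\restriction}}
\newcommand{\MA}{\mathbf{MA}}
\newcommand{\FA}{\mathbf{FA}}
\newcommand{\Min}{\mathbf{Min}}
\newcommand{\bF}{\mathbb F}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bS}{\mathbb S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
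\newcommand{\cN}{\mathcal N}

\begin{document}

\title{Martin's Axiom together with its converse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that $\MA$, with the continuum arbitrarily large, is consistent with
the following statement about all forcing notions: if the Forcing Axiom holds
for $\bQ$, then below some condition $\bQ$ either collapses $\omega_2$ or adds
no unbounded function from $\omega_1$ to $\omega_1$. In this model a forcing
notion of size $\aleph_1$ satisfies the Forcing Axiom if and only if it is ccc
below some condition. No large cardinals are used.
\end{abstract}

\maketitle

\section{Introduction}

For a forcing notion $\bQ$, let $\FA(\bQ)$ assert that any $\aleph_1$ dense
subsets of $\bQ$ are met by a single directed set. Under $\MA+\neg{\rm CH}$
this holds whenever $\bQ$ is ccc below some condition. It fails whenever $\bQ$
is forced to destroy a stationary subset of $\omega_1$, and Martin's Maximum of
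Foreman, Magidor and Shelah \cite{FMS} says that there is no other obstacle.
For forcing notions of size $\aleph_1$, this maximal situation is consistent
relative to ZFC, by Dobrinen, Krueger, Marun, Mota and Zapletal \cite{DKMMZ}.

Bartoszy\'nski and Ros{\l}anowski \cite{BR} proposed to look for the other
extreme, a ``Martin's Minimum'': a model of $\MA+\neg{\rm CH}$ in which
$\FA(\bQ)$ holds as rarely as possible. Stepr\=ans had made it fail for Silver
forcing (see \cite{CRSW}), and Judah, Miller and Shelah \cite{JMS} and
Veli\v ckovi\'c \cite{Ve} for Sacks forcing. The main theorem of \cite{BR} does
this simultaneously for a class $\cK$ of $\omega^\omega$--bounding forcing
notions with norms. All these results concern explicitly described forcing
notions of size $\con$. Here we prove a theorem about arbitrary forcing
notions. For those of size $\aleph_1$ it attains the minimum exactly.

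The closest earlier results about all small forcing notions are due to
Zapletal \cite{Za} and to Shelah and Zapletal \cite{SZ}. The latter proved that
consistently every complete Boolean algebra of uniform density $\aleph_1$ adds
$\aleph_1$ Cohen reals. That statement follows from PFA, so it does not
restrict the Forcing Axiom for proper forcing notions. In form, our theorem
resembles the result of Todor\v cevi\'c \cite{To} that, under PFA, a forcing
notion which adds a subset of $\omega_1$ adds a real or collapses $\omega_2$.

Our tool is club guessing. It is well known that club guessing refutes the
Forcing Axiom for particular forcing notions, such as Baumgartner's forcing
for adding a club with finite conditions, and that it is preserved by forcing
notions which are $\alpha$--proper for all countable $\alpha$. These ideas are
Shelah's; see \cite[Chapter XVII]{Sh}, Ishiu \cite{Is}, and Asper\'o, Friedman,
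Mota and Sabok \cite{AFMS}. We also use a variant of Jensen's fast club forcing
(see \cite{DJ}). The new ingredient is a system of $\aleph_2$ guessing
sequences built from dominating reals. Every extension which adds an unbounded
function on $\omega_1$ and preserves $\omega_1$ and $\omega_2$ destroys one of
these sequences.
\medskip

\noindent{\bf Notation.}\quad Contrary to \cite{BR}, $q\leq p$ means that $q$
is the stronger condition. We write $\bQ\rest q$ for $\{r\in\bQ:r\leq q\}$, and
we call $\bQ$ \emph{nowhere ccc} if no $\bQ\rest q$ is ccc. A set
$G\subseteq\bQ$ is directed if any two of its elements have a common extension
in $G$. A \emph{club} is a closed unbounded subset of $\omega_1$. The letter
$\delta$ stands for a nonzero countable limit ordinal. For $Y\subseteq\delta$
we write $Y\subseteq^*X$ if $Y\setminus X$ is bounded in $\delta$; the ordinal
$\delta$ will be clear from the context.
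\medskip

\noindent{\bf How small can the minimum be?}\quad The Forcing Axiom is a
theorem of ZFC for $\sigma$--closed forcing notions, in particular for the
nowhere ccc trees $2^{<\omega_1}$ and $2^{<\omega_2}$. If CH fails, the first
collapses $\omega_2$. The second adds no functions on $\omega_1$. So neither
alternative in the following definition can be omitted.

\begin{definition}\label{min}
\begin{enumerate}
\item A forcing notion is \emph{$\omega_1$--bounding} if every function from
$\omega_1^{\bV}$ to $\omega_1^{\bV}$ in the extension is bounded, at all
points, by such a function from the ground model $\bV$.
\item $\Min$ is the following statement. For every forcing notion $\bQ$ such
that $\FA(\bQ)$ holds, there is $q\in\bQ$ such that either
\begin{enumerate}
\item $\bQ\rest q$ is $\omega_1$--bounding, or
\item $q$ forces that $\omega_1$ is preserved and $\omega_2$ is collapsed.
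\end{enumerate}
\end{enumerate}
\end{definition}

There is no assumption here on the size, the definability or the properness of
$\bQ$. Our main result is the following.

\begin{theorem}\label{main}
Assume GCH. There is a proper $\aleph_2$--cc forcing notion $\bP$ such that
$\Min$ holds in every ccc extension of $\bV^{\bP}$. Moreover, for every regular
$\kappa\geq\aleph_2$, some ccc extension of $\bV^{\bP}$ satisfies
$\MA+\con=\kappa+\Min$.
\end{theorem}

It yields a converse of Martin's Axiom.

\begin{corollary}\label{converse}
Assume $\MA+\neg{\rm CH}+\Min$. If $\bQ$ has a dense subset of size at most
$\aleph_1$, then
\[\FA(\bQ)\quad\Longleftrightarrow\quad
\bQ\text{ is ccc below some condition.}\]
In particular, if ZFC is consistent, then so is $\MA+\neg{\rm CH}$ together
with this equivalence for all forcing notions of size less than $\con$.
\end{corollary}

The bound ``less than $\con$'' is best possible, since $2^{<\omega_1}$ has size
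$\con$. The models of Theorem \ref{main} also have the following properties
(see Corollary \ref{more}).
\begin{enumerate}
\item If $\bQ$ is $\aleph_2$--cc and $\FA(\bQ)$ holds, then below some
condition any $\aleph_1$ antichains of $\bQ$ can be made countable
simultaneously.
\item Every Axiom A forcing notion which preserves $\omega_2$ is
$\omega_1$--bounding.
\item A compact Hausdorff space of $\pi$--weight $\aleph_1$ is a union of
$\aleph_1$ nowhere dense sets if and only if none of its nonempty open subsets
is ccc.
\end{enumerate}
The conclusion of \cite{BR} can be arranged in the same model. On the other
hand, the equivalence in Corollary \ref{converse} fails in every ccc extension
of a model of CH (Proposition \ref{sharp}). So it cannot be obtained by a ccc
construction, such as that of \cite{BR}, over an arbitrary ground model.

\section{Dominating systems of guessing sequences}

In this section we isolate a combinatorial object whose existence implies
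$\Min$ in all ccc extensions.

\begin{definition}\label{guess}
A sequence $\bar Z=\langle Z_\delta:\delta\in T\rangle$, where $T$ is a set of
nonzero countable limit ordinals and $Z_\delta$ is a cofinal subset of
$\delta$, is \emph{guessing} if for every club $C$ there is $\delta\in T$ with
$Z_\delta\subseteq^*C$. A condition \emph{destroys} $\bar Z$ if it forces that
$\omega_1$ is preserved and $\bar Z$ is not guessing.
\end{definition}

We put no restriction on the order types of the sets $Z_\delta$. A guessing
sequence remains guessing in ccc extensions, because every club of such an
extension contains a club from the ground model.

\begin{proposition}\label{notFA}
Suppose that densely many conditions in $\bQ$ either force that $\omega_1$ is
collapsed or destroy some guessing sequence (which may depend on the
condition). Then $\FA(\bQ)$ fails.
\end{proposition}

\begin{proof}
We first show that $\FA(\bQ\rest q)$ fails for each such condition $q$.

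Suppose that $q$ forces $\dot f$ to map $\omega$ onto $\omega_1^{\bV}$. For
$\alpha<\omega_1$, the set of $r\leq q$ which force $\dot f(n)=\alpha$ for some
specific $n$ is dense below $q$. A directed set meets only countably many of
these sets.

Suppose now that $q$ destroys a guessing sequence
$\langle Z_\delta:\delta\in T\rangle$. Let $q$ force that $\dot C$ is a club and
that $Z_\delta\not\subseteq^*\dot C$ for all $\delta\in T$. The following
$\aleph_1$ sets are dense below $q$:
\begin{enumerate}
\item[(a)] for $\alpha<\omega_1$, the set of $r$ such that
$r\forces\gamma\in\dot C$ for some $\gamma>\alpha$;
\item[(b)] for limit $\delta<\omega_1$, the set of $r$ such that either
$r\forces\delta\in\dot C$, or $r\forces\dot C\cap(\beta,\delta)=\emptyset$ for
some $\beta<\delta$;
\item[(c)] for $\delta\in T$ and $\beta<\delta$, the set of $r$ such that
$r\forces\gamma\notin\dot C$ for some $\gamma\in Z_\delta\setminus\beta$.
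\end{enumerate}
If a directed set $G$ meets all of them, put
\[C=\{\gamma<\omega_1:(\exists r\in G)(r\forces\gamma\in\dot C)\}.\]
Then $C$ is unbounded by (a) and closed by (b). By (c),
$Z_\delta\not\subseteq^*C$ for every $\delta\in T$, a contradiction.

Finally, take a maximal antichain $A$ of conditions $q$ for which
$\FA(\bQ\rest q)$ fails, with witnesses $\langle D^q_\alpha:
\alpha<\omega_1\rangle$. The sets $\bigcup_{q\in A}D^q_\alpha$ are dense in
$\bQ$. Suppose that a directed set $G$ meets all of them. Since $A$ is an
antichain, there is one $q\in A$ such that $G$ meets every $D^q_\alpha$. But
$G\cap(\bQ\rest q)$ is directed, contradicting the choice of the witnesses.
\end{proof}

\begin{definition}
A \emph{nest on $\delta$} is a $\subseteq$--decreasing sequence
$\cE=\langle E_n:n<\omega\rangle$ of cofinal subsets of $\delta$. A set
$Y\subseteq\delta$ is \emph{$\cE$--fast} if $Y\subseteq^*E_n$ for every $n$.
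\end{definition}

\begin{definition}\label{system}
A \emph{dominating system} is a $\subseteq$--increasing sequence
$\langle R_\eta:\eta<\omega_2\rangle$ of sets of size at most $\aleph_1$, with
union $H(\omega_1)$, such that for every $\eta<\omega_2$ of cofinality
$\omega_1$:
\begin{enumerate}
\item[(a)] $R_\eta=\bigcup_{\xi<\eta}R_\xi$, and
\item[(b)] there are a club $F$, a guessing sequence
$\langle Z_\delta:\delta\in T\rangle$, and nests $\cE_\delta\in R_\eta$ on
$\delta$ (for $\delta\in T$) such that for all $\delta\in T$:
\begin{enumerate}
\item[$(\alpha)$] $F\cap\delta$ is $\cE_\delta$--fast,
\item[$(\beta)$] $Y\subseteq^*Z_\delta$ for every $\cE_\delta$--fast set
$Y\in R_\eta$.
\end{enumerate}
\end{enumerate}
\end{definition}

The next proposition is the reason for this definition. A new club misses
cofinally many points of the fast set $F\cap\delta$, for club many $\delta$.
If $\omega_2$ is preserved and $\eta$ is suitably closed, it then misses
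cofinally many points of some fast set from $R_\eta$, and hence of $Z_\delta$.

\begin{proposition}\label{destroy}
Assume that there is a dominating system in $\bV$. Let $\bW$ be a generic
extension of $\bV$ with the same $\omega_1$ and $\omega_2$. Suppose that some
function $f:\omega_1\to\omega_1$ in $\bW$ is not bounded by any function from
$\bV$. Then some guessing sequence of $\bV$ is not guessing in $\bW$.
\end{proposition}

\begin{proof}
Let $\langle R_\eta:\eta<\omega_2\rangle\in\bV$ be a dominating system, and work
in $\bW$. Let $C$ be the club of all $\delta$ closed under $f$. It contains no
club $E\in\bV$, since otherwise the function
$\alpha\mapsto\min(E\setminus(\alpha+1))$ would bound $f$.

For a nest $\cE\in\bV$, let $\rho(\cE)$ be the least $\xi<\omega_2$ such that
$R_\xi$ contains an $\cE$--fast set $Y$ with $Y\not\subseteq^*C$. If there is no
such $\xi$, let $\rho(\cE)=0$. Each $R_\xi$ has size at most $\aleph_1$, and
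$\omega_2$ is regular in $\bW$. So there is $\eta<\omega_2$ of cofinality
$\omega_1$ such that $\rho(\cE)<\eta$ for all nests
$\cE\in\bigcup_{\xi<\eta}R_\xi$. The cofinality of $\eta$ in $\bV$ is also
$\omega_1$. Hence, by \ref{system}(a),
\begin{equation}\label{closed}
\rho(\cE)<\eta\quad\text{for every nest }\cE\in R_\eta.
\end{equation}
Let $F$ and $\langle Z_\delta,\cE_\delta:\delta\in T\rangle$ witness
\ref{system}(b) for $\eta$ in $\bV$. No tail of $F$ is contained in $C$, so
$F\setminus C$ is unbounded in $\omega_1$. Therefore
\[C^*=\{\delta\in C:\ (F\setminus C)\cap\delta\text{ is cofinal in }\delta\}\]
is a club. We claim that it is not guessed.

Suppose that $\delta\in T$ and $Z_\delta\subseteq^*C^*$. Since $Z_\delta$ is
cofinal in $\delta$, we have $\delta\in C^*$. So
$F\cap\delta\not\subseteq^*C$. The set $F\cap\delta$ is $\cE_\delta$--fast by
$(\alpha)$, and it belongs to $H(\omega_1)^{\bV}=\bigcup_{\xi<\omega_2}R_\xi$.
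By the definition of $\rho$ and \eqref{closed}, there is an
$\cE_\delta$--fast set $Y\in R_\eta$ with $Y\not\subseteq^*C$. But $(\beta)$
gives $Y\subseteq^*Z_\delta\subseteq^*C$, a contradiction.
\end{proof}

\begin{conclusion}\label{conclusion}
If there is a dominating system in $\bV$, then $\Min$ holds in every ccc
extension $\bV'$ of $\bV$.
\end{conclusion}

\begin{proof}
Work in $\bV'$, and suppose that no condition of $\bQ$ satisfies (a) or (b) of
\ref{min}(2). We verify the hypothesis of Proposition \ref{notFA}. Let
$q\in\bQ$, and assume that no extension of $q$ forces $\omega_1$ to be
collapsed. Then $q$ forces that $\omega_1$ is preserved. As (b) fails for every
extension of $q$, it also forces that $\omega_2$ is preserved. As (a) fails,
some $q'\leq q$ forces that there is a function on $\omega_1$ not bounded by any
function from $\bV'$.

A $\bQ$--generic extension of $\bV'$ is a generic extension of $\bV$. So by
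Proposition \ref{destroy}, some $q''\leq q'$ destroys a particular sequence
$\bar Z$ which is guessing in $\bV$. This sequence is still guessing in $\bV'$.
Thus Proposition \ref{notFA}, applied in $\bV'$, shows that $\FA(\bQ)$ fails.
\end{proof}

\section{How is a dominating system obtained?}

Each instance of \ref{system}(b) will be produced by a Hechler real followed by
a $\sigma$--closed forcing notion. We begin by recalling the two properties
that will allow us to iterate this step.

A \emph{chain in $H(\lambda)$} is a continuous increasing sequence
$\langle N_\alpha:\alpha<\gamma\rangle$, $\gamma\leq\omega_1$, of countable
elementary submodels of $H(\lambda)$ such that
$\langle N_\beta:\beta\leq\alpha\rangle\in N_{\alpha+1}$ whenever
$\alpha+1<\gamma$. For a chain $\cN$ of length $\omega_1$, the set
\[A(\cN)=\{\alpha<\omega_1:N_\alpha\cap\omega_1=\alpha\}\]
is a club.

\begin{definition}[{Shelah \cite[Chapters V and VIII]{Sh}}]
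Let $\bQ$ be a forcing notion. In both clauses $\lambda$ ranges over the
sufficiently large regular cardinals.
\begin{enumerate}
\item $\bQ$ is \emph{${<}\omega_1$--proper} if for every countable chain in
$H(\lambda)$ with $\bQ\in N_0$, every $p\in\bQ\cap N_0$ has an extension which
is generic for all models of the chain.
\item $\bQ$ has the \emph{$\aleph_2$--p.i.c.} if the following holds. Let
$i<j<\omega_2$, and let $N_i,N_j$ be countable elementary submodels of
$H(\lambda)$ (with a well ordering) such that $\bQ\in N_i\cap N_j$, $i\in N_i$,
$j\in N_j$, $N_i\cap\omega_2\subseteq j$ and $N_i\cap i=N_j\cap j$. Let
$h:N_i\to N_j$ be an isomorphism which is the identity on $N_i\cap N_j$, with
$h(i)=j$. Then for every $p\in\bQ\cap N_i$ there is an $N_i$--generic
$q\leq p,h(p)$ forcing that, for all $r\in\bQ\cap N_i$, $r$ is in the generic
filter if and only if $h(r)$ is.
\end{enumerate}
\end{definition}

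Axiom A forcing notions, in particular ccc and $\sigma$--closed ones, are
${<}\omega_1$--proper (see \cite{Is}). Proper forcing notions of size
$\aleph_1$ have the $\aleph_2$--p.i.c.\ (see \cite[Chapter VIII, \S2]{Sh}). The
following lemma is standard.

\begin{lemma}\label{chain}
Let $\bQ$ be ${<}\omega_1$--proper.
\begin{enumerate}
\item Let $\dot C$ be a $\bQ$--name for a club, let $\lambda$ be large, and let
$\cN$ be a chain of length $\omega_1$ in $H(\lambda)$ with
$\bQ,\dot C\in N_0$. If $\alpha\leq\beta<\omega_1$ and $p\in\bQ\cap N_\alpha$,
then some $q\leq p$ forces $A(\cN)\cap[\alpha,\beta]\subseteq\dot C$.
\item Every guessing sequence remains guessing after forcing with $\bQ$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The models $N_\gamma$, $\alpha\leq\gamma\leq\beta$, form a countable chain.
Take $q\leq p$ generic for all of them. An $N_\gamma$--generic condition forces
$N_\gamma\cap\omega_1\in\dot C$.

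(2) Let $\langle Z_\delta:\delta\in T\rangle$ be guessing. Given $p$ and
$\dot C$, choose $\cN$ as in (1) with $p\in N_0$, and $\delta\in T$ with
$Z_\delta\subseteq^*A(\cN)$. Apply (1) with $\alpha=0$ and $\beta=\delta$.
\end{proof}

For the rest of this section, $d\in\omega^\omega$ is a Hechler real over $\bV$.
We use only that $\bV[d]$ is a ccc extension and that $d$ eventually dominates
every element of $\omega^\omega\cap\bV$. For each $\delta$ fix in $\bV$ an
increasing sequence $\langle\delta(k):k<\omega\rangle$ cofinal in $\delta$. For
a nest $\cE=\langle E_n:n<\omega\rangle\in\bV$ on $\delta$, put
\[Z(\cE)=\big\{\alpha<\delta:\ (\forall n<\omega)\big(\alpha\geq\delta(d(n))\
\Rightarrow\ \alpha\in E_n\big)\big\}.\]

\begin{lemma}\label{Z}
The set $Z(\cE)$ is $\cE$--fast and cofinal in $\delta$, and
$Y\subseteq^*Z(\cE)$ for every $\cE$--fast set $Y\in\bV$.
\end{lemma}

\begin{proof}
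The set is fast because $Z(\cE)\setminus\delta(d(n))\subseteq E_n$. Given a fast
set $Y\in\bV$, choose $g\in\omega^\omega\cap\bV$ with
$Y\setminus\delta(g(n))\subseteq E_n$ for all $n$. Let $d(n)\geq g(n)$ for all
$n\geq m$. Then every $\alpha\in Y$ which is above all $\delta(g(n))$, $n<m$,
belongs to $Z(\cE)$. Finally, choosing in $\bV$ one point from each
$E_n\setminus\delta(n)$ gives a cofinal fast set. So $Z(\cE)$ is cofinal.
\end{proof}

\begin{definition}\label{F}
In $\bV[d]$ we define a forcing notion $\bF$.
\smallskip

\noindent{\bf A condition} is a triple $p=(s^p,t^p,E^p)$ such that
\begin{itemize}
\item $s^p$ is a closed bounded subset of $\omega_1$ with $0\in s^p$, and $E^p$
is a club;
\item $t^p$ is a function whose domain is a set of limit points of $s^p$;
\item for $\delta\in\dom(t^p)$, $t^p(\delta)$ is a nest on $\delta$
\emph{which belongs to $\bV$}, and $s^p\cap\delta$ is $t^p(\delta)$--fast.
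\end{itemize}

\noindent{\bf The order:} $q\leq p$ if and only if $s^q$ end extends $s^p$,
$t^q\rest(\max s^p+1)=t^p$, $s^q\setminus s^p\subseteq E^p$, and
$E^q\subseteq E^p$.
\end{definition}

Every condition $p$ has extensions $q$ with $\max s^q$ arbitrarily large,
obtained by adding a point of $E^p$ to $s^p$.

\begin{proposition}\label{pic}
$\bF$ is $\sigma$--closed and has the $\aleph_2$--p.i.c.
\end{proposition}

\begin{proof}
Let $\langle p_n:n<\omega\rangle$ be decreasing, and let
$\gamma=\sup_n\max s^{p_n}$. If the supremum is not attained, then $\gamma$ is a
limit point of every $E^{p_n}$, and so belongs to it. In either case
\[\Big(\bigcup_n s^{p_n}\cup\{\gamma\},\ \bigcup_n t^{p_n},\
\bigcap_n E^{p_n}\Big)\]
is a lower bound of the sequence.

Now let $N_i,N_j,h,p$ be as in the definition of the p.i.c. Choose a decreasing
sequence $\langle p_n:n<\omega\rangle$ in $\bF\cap N_i$, with $p_0=p$, which
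meets every dense open subset of $\bF$ from $N_i$. The map $h$ restricts to an
isomorphism between the transitive sets $N_i\cap H(\omega_1)$ and
$N_j\cap H(\omega_1)$, so it is the identity there. Hence
$h(p_n)=(s^{p_n},t^{p_n},h(E^{p_n}))$, and these conditions also form a
decreasing sequence. With $\gamma$ as above, the condition
\[q=\Big(\bigcup_n s^{p_n}\cup\{\gamma\},\ \bigcup_n t^{p_n},\
\bigcap_n\big(E^{p_n}\cap h(E^{p_n})\big)\Big)\]
is below both sequences, and it is $N_i$--generic. If $r\in\bF\cap N_i$, then
for some $n$ either $p_n\leq r$ or $p_n\perp r$. The same relation holds between
$h(p_n)$ and $h(r)$. So $q$ is as required.
\end{proof}

An $\bF$--generic filter $G$ gives a club $F=\bigcup_{p\in G}s^p$ and a function
$\bigcup_{p\in G}t^p=\langle\cE_\delta:\delta\in T\rangle$. For $\delta\in T$,
the nest $\cE_\delta$ belongs to $\bV$ and $F\cap\delta$ is $\cE_\delta$--fast.
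The main point is that the sets $Z(\cE_\delta)$ guess clubs, although each of
them almost contains all fast sets of $\bV$.

\begin{lemma}\label{maintech}
In $\bV[d][G]$, the sequence $\langle Z(\cE_\delta):\delta\in T\rangle$ is
guessing.
\end{lemma}

\begin{proof}
Work in $\bV[d]$. Let $p\in\bF$ and let $\dot C$ be an $\bF$--name for a club.
Fix a large regular $\lambda$ with $\bF,\dot C\in H(\lambda)$, and a regular
$\theta>|H(\lambda)|$. In $\bV$, take a countable $M\prec H(\theta)^{\bV}$
containing $\lambda$ and Hechler names for $\bF$, $\dot C$ and $p$. Put
$\delta=M\cap\omega_1$. Then $M[d]\prec H(\theta)^{\bV[d]}$. By the ccc,
$M[d]\cap\omega_1=\delta$, and every club in $M[d]$ contains a club from $M$.

Still in $\bV$, choose a decreasing sequence $\langle E_n:n<\omega\rangle$ of
clubs from $M$ such that every club in $M$ contains some $E_n$. Then
$\cE=\langle E_n\cap\delta:n<\omega\rangle$ is a nest on $\delta$, and
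$\cE\in\bV$. Let $Z=Z(\cE)$. As $Z$ is $\cE$--fast,
\begin{equation}\label{fast}
Z\subseteq^*A\quad\text{for every club }A\in M[d].
\end{equation}

Using the elementarity of $M[d]$, choose by recursion on $n$ chains
$\cN^n=\langle N^n_\alpha:\alpha<\omega_1\rangle\in M[d]$ in $H(\lambda)$ such
that
\[\bF,\ \dot C,\ p,\ E_n,\ \cN^0,\ldots,\cN^{n-1}\in N^n_0.\]
Let $A_n=A(\cN^n)$. This club belongs to $M[d]$, so it is cofinal in $\delta$.
By \eqref{fast} we may choose ordinals
\[\beta_0<\alpha_0<\beta_1<\alpha_1<\cdots\]
cofinal in $\delta$ such that $Z\setminus\beta_n\subseteq A_n$ and
$\alpha_n=\min(A_n\setminus(\beta_n+1))$. Thus
\begin{equation}\label{blocks}
Z\cap(\beta_n,\beta_{n+1}]\subseteq A_n\cap[\alpha_n,\beta_{n+1}].
\end{equation}
Write $K_n=N^n_{\alpha_n}$, so that $K_n\cap\omega_1=\alpha_n$. The model
$K_{n+1}$ contains $\cN^n$, $\alpha_n$ and $\beta_{n+1}$. Consequently
$A_n\in K_{n+1}$ and $K_n\in K_{n+1}$, and so $K_n\subseteq K_{n+1}$.

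We now construct a decreasing sequence of conditions $p_n\in K_n$, starting with
$p_0=p$. Given $p_n$, let $p_n'=(s^{p_n},t^{p_n},E^{p_n}\cap E_n)$. This
condition belongs to $K_n$. By Lemma \ref{chain}(1) for the chain $\cN^n$, there
is $p_{n+1}\leq p'_n$ such that
\begin{equation}\label{step}
p_{n+1}\forces A_n\cap[\alpha_n,\beta_{n+1}]\subseteq\dot C
\qquad\text{and}\qquad\max s^{p_{n+1}}\geq\beta_{n+1}.
\end{equation}
All parameters in this requirement belong to $K_{n+1}$, so we may take
$p_{n+1}\in K_{n+1}$. In particular, $\max s^{p_{n+1}}<\alpha_{n+1}$.

It follows that $s=\bigcup_n s^{p_n}$ is a cofinal subset of $\delta$. It is
$\cE$--fast, because $s\setminus s^{p_n}\subseteq E^{p'_n}\subseteq E_n$.
Therefore
\[q=\Big(s\cup\{\delta\},\ \bigcup_n t^{p_n}\cup\{(\delta,\cE)\},\
\bigcap_n E^{p_n}\Big)\]
is a condition below every $p_n$. It forces that $\delta\in T$ and
$\cE_\delta=\cE$. By \eqref{blocks} and \eqref{step}, it also forces
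$Z\setminus(\beta_0+1)\subseteq\dot C$. Since $p$ and $\dot C$ were arbitrary,
the lemma follows.
\end{proof}

\section{Proof of Theorem \ref{main}}

We use the following iteration theorem of Shelah. For (1) see
\cite[Chapter V, \S3]{Sh}, for (2) see \cite[Chapter VIII, \S2]{Sh}, and for the
standard facts about quotients and limit stages see also \cite{Ab,Go}.

\begin{theorem}\label{iteration}
Assume CH. Let $\langle\bP_\eta,\dot\bQ_\eta:\eta<\gamma\rangle$,
$\gamma\leq\omega_2$, be a countable support iteration whose iterands are forced
to be ${<}\omega_1$--proper and to have the $\aleph_2$--p.i.c. Then:
\begin{enumerate}
\item $\bP_\gamma$ is ${<}\omega_1$--proper, and for $\eta<\gamma$ the quotient
$\bP_\gamma/G_\eta$ is ${<}\omega_1$--proper in $\bV[G_\eta]$;
\item $\bP_\gamma$ is $\aleph_2$--cc, and it forces CH if $\gamma<\omega_2$;
\item if $\cf(\gamma)>\omega$, then every real of $\bV[G_\gamma]$ belongs to
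$\bV[G_\eta]$ for some $\eta<\gamma$.
\end{enumerate}
\end{theorem}

Assume GCH. Define a countable support iteration
$\langle\bP_\eta,\dot\bQ_\eta:\eta<\omega_2\rangle$, and write $\bV_\eta$ for the
extension by $\bP_\eta$. For every even $\eta<\omega_2$:
\begin{enumerate}
\item[(i)] $\dot\bQ_\eta$ is Hechler forcing, adding a real $d_\eta$;
\item[(ii)] $\dot\bQ_{\eta+1}$ is the forcing notion $\bF$ of Definition
\ref{F}, with $\bV_\eta$ and $d_\eta$ in the roles of $\bV$ and $d$.
\end{enumerate}
By induction, CH holds in each $\bV_\eta$, $\eta<\omega_2$, so the Hechler
iterands have size $\aleph_1$. By this and Proposition \ref{pic}, all iterands
are as required in Theorem \ref{iteration}. Hence $\bP=\bP_{\omega_2}$ is proper
and $\aleph_2$--cc, and it preserves cofinalities.

In $\bV_{\omega_2}$, let $R_\eta=H(\omega_1)^{\bV_\eta}$. We check that
$\langle R_\eta:\eta<\omega_2\rangle$ is a dominating system. Each $R_\eta$ has
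size $\aleph_1$, by CH in $\bV_\eta$. Hereditarily countable sets are coded by
reals, so \ref{iteration}(3) shows that the union of the sequence is
$H(\omega_1)$ and that \ref{system}(a) holds.

Let $\cf(\eta)=\omega_1$; in particular, $\eta$ is even. Take the club $F$ and
the nests $\langle\cE_\delta:\delta\in T\rangle$ added by $\dot\bQ_{\eta+1}$, and
let $Z_\delta=Z(\cE_\delta)$, computed from $d_\eta$. Each $\cE_\delta$ belongs
to $R_\eta$. Clause $(\alpha)$ holds by the definition of $\bF$, and clause
$(\beta)$ by Lemma \ref{Z}. The sequence $\langle Z_\delta:\delta\in T\rangle$ is
guessing in $\bV_{\eta+2}$ by Lemma \ref{maintech}. It remains guessing in
$\bV_{\omega_2}$ by \ref{iteration}(1) and Lemma \ref{chain}(2). This proves
\ref{system}(b). By Conclusion \ref{conclusion}, $\Min$ holds in every ccc
extension of $\bV^{\bP}$.

It remains to obtain Martin's Axiom. Each iterand is forced to be a subset of
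$H(\omega_2)$. Using the $\aleph_2$--cc and $\aleph_2^{\aleph_1}=\aleph_2$ to
count names, we see by induction that each $\bP_\eta$, $\eta\leq\omega_2$, has a
dense subset of size at most $\aleph_2$. Let $\kappa\geq\aleph_2$ be regular. For
infinite $\mu<\kappa$ there are then at most
$(\aleph_2^{\aleph_1})^\mu\leq\kappa$ nice names for subsets of $\mu$. So
$\kappa^{<\kappa}=\kappa$ holds in $\bV^{\bP}$, and the usual ccc iteration over
$\bV^{\bP}$ forces $\MA+\con=\kappa$. This finishes the proof of Theorem
\ref{main}. \qed

\begin{proof}[Proof of Corollary \ref{converse}]
If $\bQ\rest q$ is ccc, then $\MA+\neg{\rm CH}$ gives $\FA(\bQ\rest q)$, and
hence $\FA(\bQ)$.

Suppose that $\bQ$ is nowhere ccc and that $\{q_i:i<\omega_1\}$ is dense in
$\bQ$. Then $\bQ$ is $\aleph_2$--cc, so no condition satisfies \ref{min}(2)(b).
For each $i$ choose an antichain $\{a(i,\alpha):\alpha<\omega_1\}$ below $q_i$,
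enumerated without repetitions. Let $\dot f(i)$ be the unique $\alpha$ such that
$a(i,\alpha)$ is in the generic filter, and $0$ if there is none. Given
$g:\omega_1\to\omega_1$ and $r\in\bQ$, choose $q_i\leq r$. Then $a(i,g(i)+1)$
extends $r$ and forces $\dot f(i)>g(i)$. So every condition forces that $\dot f$
is not bounded by any ground model function, and no condition satisfies
\ref{min}(2)(a). By $\Min$, $\FA(\bQ)$ fails.

For the last assertion, apply Theorem \ref{main} with $\kappa=\aleph_2$.
\end{proof}

\begin{corollary}\label{more}
Let $\bV'$ be a ccc extension of $\bV^{\bP}$ which satisfies
$\MA+\neg{\rm CH}$. The following hold in $\bV'$.
\begin{enumerate}
\item If $\bQ$ is $\aleph_2$--cc and $\FA(\bQ)$ holds, then there is $q\in\bQ$
with the following property. For any $\aleph_1$ antichains of $\bQ$, densely
many $r\leq q$ are compatible with only countably many elements of each of them.
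\item Every ${<}\omega_1$--proper forcing notion which preserves $\omega_2$ is
$\omega_1$--bounding.
\item Every nonempty topological space of $\pi$--weight at most $\aleph_1$ with
no nonempty ccc open subset is a union of $\aleph_1$ nowhere dense sets. For
compact Hausdorff spaces the converse holds too.
\end{enumerate}
Moreover, for each regular $\kappa\geq\aleph_2$, the model $\bV'$ can be chosen
so that $\con=\kappa$ and $\FA(\bQ)$ fails for every $\bQ$ in the class $\cK$ of
\cite{BR}.
\end{corollary}

\begin{proof}
(1) By $\Min$, some $\bQ\rest q$ is $\omega_1$--bounding. Enumerate each of the
given antichains in type at most $\omega_1$. Let $\dot f(i)$ be the index of the
element of the $i$th antichain which lies in the generic filter, and $0$ if
there is none. Any $r\leq q$ forcing a particular ground model bound on $\dot f$
is as required.

(2) The guessing sequences of $\bV^{\bP}$ remain guessing in $\bV'$ and, by
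Lemma \ref{chain}(2), in any ${<}\omega_1$--proper extension of $\bV'$. Apply
Proposition \ref{destroy} with $\bV^{\bP}$ as the ground model.

(3) Let $\bQ$ be the family of nonempty open subsets of the space $X$, ordered
by inclusion. By Corollary \ref{converse} there are dense sets
$D_\alpha\subseteq\bQ$, $\alpha<\omega_1$, witnessing the failure of $\FA(\bQ)$.
The sets $X\setminus\bigcup D_\alpha$ are nowhere dense. They cover $X$, since
the open neighborhoods of a point outside all of them would form a directed set
meeting every $D_\alpha$. The converse is the topological form of Martin's
Axiom, applied to the closure of a ccc open set.

Finally, the main theorem of \cite{BR} states that if $\kappa^{<\kappa}=\kappa
\geq\aleph_2$, then some ccc forcing notion forces $\MA$, $\con=\kappa$, and the
failure of $\FA(\bQ)$ for all $\bQ\in\cK$. Apply it in $\bV^{\bP}$.
\end{proof}

The next observation, a form of Easton's lemma, explains why a preparation which
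is not ccc was needed.

\begin{proposition}\label{sharp}
If $\bS$ is $\sigma$--closed and $\bR$ is ccc, then $\FA(\bS)$ holds in
$\bV^{\bR}$. Consequently, in every ccc extension of $\bV$ there is a nowhere
ccc forcing notion of size $\con^{\bV}$ for which the Forcing Axiom holds.
\end{proposition}

\begin{proof}
Let $\dot D$ be an $\bR$--name for a dense subset of $\bS$, and let $s\in\bS$.
Choose recursively decreasing conditions $s_i\leq s$ and pairwise incompatible
conditions $r_i\in\bR$ with $r_i\forces s_i\in\dot D$. Continue until the $r_i$
form a maximal antichain, which happens at a countable stage. This gives a
countable decreasing sequence below $s$ whose range is forced to meet $\dot D$.
Given $\aleph_1$ names for dense sets, concatenate such sequences, taking lower
bounds in between. The result is a decreasing sequence in $\bV$ whose range is
forced to meet all of them. For the second assertion, let
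$\bS=(2^{<\omega_1})^{\bV}$.
\end{proof}

\section{Open problems}

The reals of $\bV^{\bP}$ have cardinality $\aleph_2$. By Proposition
\ref{sharp}, in our models with $\con>\aleph_2$ the equivalence of Corollary
\ref{converse} does not extend to forcing notions of size $\aleph_2$. Martin's
Maximum implies $\con=\aleph_2$, and one may ask whether the minimum does the
same.

\begin{problem}
Assume $\MA+\neg{\rm CH}$ and that $\FA(\bQ)$ fails for every nowhere ccc $\bQ$
of size less than $\con$. Does it follow that $\con=\aleph_2$?
\end{problem}

A related question concerns the second alternative in $\Min$.

\begin{problem}
Is $\MA+\con>\aleph_2$ consistent with the version of $\Min$ in which clause (b)
says that $\con$ is collapsed to $\omega_1$?
\end{problem}

Theorem \ref{main} does not determine which $\omega_1$--bounding forcing notions
satisfy the Forcing Axiom. An $\aleph_2$--Suslin tree is $\aleph_2$--cc, nowhere
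ccc, and satisfies it. So a positive answer to the last question requires a
model without such trees.

\begin{problem}
Is it consistent, relative to large cardinals, that $\MA+\neg{\rm CH}$ holds and
$\FA(\bQ)$ fails for every nowhere ccc forcing notion $\bQ$ with the
$\aleph_2$--cc?
\end{problem}

\end{document}
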